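\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\slMath}{sl}
\DeclareMathOperator{\ini}{in}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\numberwithin{equation}{section}

\title[Images of multilinear polynomials in matrix rings]{Images of multilinear polynomials in matrix rings of prime size}
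\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16R10, 16S50. Secondary 13D40, 14C15, 15A69, 17B50.}

\begin{document}

\begin{abstract}
Let $f$ be a multilinear noncommutative polynomial.
The L'vov-Kaplansky conjecture predicts that the values of $f$ on $M_n(\CC)$ form a vector space.
We prove this, with no restriction on the degree of $f$, when $n$ is prime, the coefficients of $f$ are rational, and its values have trace zero.
If the assumption on the trace is dropped, then either all values of $f$ are scalar, or every matrix differs from a value of $f$ by a scalar.
For arbitrary $n$, and for arbitrary coefficients in an algebraically closed field, we show that a multilinear polynomial with a nonscalar value attains every nilpotent matrix.
If the characteristic does not divide $n$, it follows that every matrix is a product of values of any two such polynomials.
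\end{abstract}

\maketitle

\section{Introduction}

A polynomial in noncommuting variables over a field $F$ is \emph{multilinear} if it has the form
\[
f=\sum_{\sigma\in S_m}\lambda_\sigma X_{\sigma(1)}\cdots X_{\sigma(m)},\qquad \lambda_\sigma\in F.
\]
We write $f(M_n(F))$ for the set of its values on $n$-by-$n$ matrices.
This set is closed under similarity and under scalar multiples.
For $f=[X_1,X_2]$ it is the space $\slMath_n(F)$ of trace zero matrices \cite{Sho37, AM57}, and for $f=[X_1,X_2][X_3,X_4]$ and $n\ge 2$ it is all of $M_n(F)$, by a theorem of Botha \cite[Theorem~4.1]{Bot97}.
Bre\v{s}ar, Gardella and Thiel \cite{BGT24} extended Botha's theorem to matrices over division rings with infinite center.
They also pointed out that Botha's theorem is one instance of the \emph{L'vov-Kaplansky conjecture}, according to which $f(M_n(F))$ is always one of
\[
\{0\},\qquad F1,\qquad \slMath_n(F),\qquad M_n(F).
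\]

This paper is about the conjecture itself, for polynomials of arbitrary degree.
Call $f$ \emph{noncentral} on $M_n(F)$ if it has a nonscalar value, and \emph{traceless} on $M_n(F)$ if all its values have trace zero.
The conjecture consists of two assertions about a noncentral $f$: its image is $\slMath_n(F)$ if it is traceless, and $M_n(F)$ otherwise.

Surveys of the problem can be found in \cite{KBMRY20} and \cite{BM26}.
Over $\CC$, the conjecture is known for $n=2$ by work of Kanel-Belov, Malev and Rowen \cite{KBMR12}, and in degree three by work of Dykema and Klep \cite{DK16} and Vitas \cite{Vit26a}.
Recently, Vitas \cite{Vit26b} proved it for all $n$ above a bound depending on the degree.
Much less is known when $n\geq 3$ is fixed and the degree is arbitrary.
For $n=3$, the classification in \cite{KBMR16a} leaves open, even for traceless polynomials, whether $\operatorname{diag}(1,1,-2)$ must be a value.
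For $n\ge 5$, it is shown in \cite{KBMR16b} that the image of a noncentral polynomial has dimension at least $n^2-n+3$, whereas the conjecture requires at least $n^2-1$.

\medskip

Our main result proves the traceless half of the conjecture for every prime size and all polynomials with rational coefficients.
We can allow somewhat more general coefficients.
Say that a field of characteristic zero is \emph{unramified at $p$} if it has a discrete valuation for which $p$ is a uniformizer.
Examples are $\QQ$, number fields whose discriminant is prime to $p$, and purely transcendental extensions of these.
We prove the following in Theorem~\ref{thm:main}.

\begin{thmIntro}
\label{thmA}
Let $p$ be a prime, let $F$ be an algebraically closed field of characteristic zero, and let $f$ be a multilinear polynomial with coefficients in $\QQ$, or in any subfield of $F$ that is unramified at $p$.
Assume that $f$ is noncentral on $M_p(F)$.
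\begin{enumerate}
\item
For every $a\in M_p(F)$ there is $\lambda\in F$ such that $a+\lambda 1\in f(M_p(F))$.
\item
If $f$ is traceless on $M_p(F)$, then $f(M_p(F))=\slMath_p(F)$.
\end{enumerate}
\end{thmIntro}

In particular, every multilinear Lie polynomial over $\QQ$ is either zero or surjective on $\slMath_p(\CC)$; see Corollary~\ref{cor:Lie}.

The proof occupies three sections.
In Section~\ref{sec:criterion} we attach to every multilinear map an ideal of $\ZZ[h_1,\ldots,h_m]$.
It can only grow when the map degenerates, and it contains a specific power of $h_1+\cdots+h_m$ as soon as the map misses a single point.
In Section~\ref{sec:reduction} we write $f$ in the clock-and-shift basis of $M_p(F)$ and reduce it modulo~$p$.
The result is a multilinear operation on functions on $\FF_p^2$, and its symmetries control its leading term.
In Section~\ref{sec:prime} we use this leading term to show that the power in question does not lie in the ideal.

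In Section~\ref{sec:nilpotent} we apply the same criterion with no assumption on the size, the trace or the coefficients.
The next statement combines Theorem~\ref{thm:nilpotent} and Corollary~\ref{cor:products}.

\begin{thmIntro}
\label{thmB}
Let $F$ be an algebraically closed field, let $n\ge 2$, and let $f,f_1,f_2$ be multilinear polynomials over $F$ that are noncentral on $M_n(F)$.
\begin{enumerate}
\item
Every nilpotent matrix in $M_n(F)$ is a value of $f$.
\item
If the characteristic of $F$ does not divide $n$, then every matrix in $M_n(F)$ is a value of $f_1$ times a value of $f_2$.
\end{enumerate}
\end{thmIntro}

Part~(1) was known for $n\le 3$; see \cite{KBMR12, KBMR16a}.
Part~(2) says that, over these fields, the two commutators in Botha's theorem can be replaced by any two noncentral multilinear polynomials.

We do not prove the full conjecture.
Theorem~\ref{thmA} does not cover composite sizes or arbitrary complex coefficients, and it does not determine the scalar $\lambda$ when $f$ is not traceless.

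\section{A surjectivity criterion for multilinear maps}
\label{sec:criterion}

This section provides an obstruction to a multilinear map missing a point (Lemma~\ref{lma:miss}), together with two ways of using it (Lemmas~\ref{lma:weights} and~\ref{lma:nilop}).
Using powers of $h_1+\cdots+h_m$ to study multilinear maps is an idea that goes back to Hopf \cite{Hop41}.
Our ideals come from equivariant intersection theory \cite{Bri97}, but we define them by means of Hilbert series, which keeps the proofs elementary.

\medskip

Let $V_1,\ldots,V_m$ be nonzero finite-dimensional vector spaces over a field, and let $R$ be the polynomial ring of $V_1\oplus\cdots\oplus V_m$.
A \emph{weighting} $w$ consists of a basis of each $V_i$ and, for each basis vector $v$, an integral linear form $w(v)$ in some variables $t=(t_1,\ldots,t_r)$.
We grade $R$ by giving the variable dual to $v\in V_i$ the degree $h_i-w(v)$, where $h=(h_1,\ldots,h_m)$ are further variables.
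We call this the \emph{fine} grading.
Setting $t=0$ gives the \emph{coarse} grading, which does not depend on the bases.

Let $I\subsetneq R$ be a finely homogeneous ideal.
The Hilbert series of $R/I$ has the form
\[
\sum_\delta \dim (R/I)_\delta\, \mathrm{e}^{-\delta}
=\frac{\cK_I}{\prod_\xi(1-\mathrm{e}^{-\deg \xi})},
\]
where $\xi$ runs over the variables of $R$, and $\cK_I$ is a finite integral combination of formal exponentials.
The \emph{multidegree} $[I]_w\in\ZZ[h,t]$ is the lowest nonzero homogeneous part of the power series $\cK_I$.
We use the following standard facts; see \cite[Section~8.5]{MS05}.
\begin{itemize}
\item[(M1)]
The degree of $[I]_w$ is the codimension of $I$.
\item[(M2)]
We have $[I]_w=\sum_\fp \operatorname{length}((R/I)_\fp)\,[\fp]_w$, where $\fp$ runs over the minimal primes of $I$ of least codimension. These primes are homogeneous.
\item[(M3)]
If $I$ is generated by variables, then $[I]_w$ is the product of their degrees.
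\end{itemize}
For a coarsely homogeneous ideal $I$, we write $[I]\in\ZZ[h]$ for its multidegree in the coarse grading.
If $I$ is finely homogeneous, then $[I]=[I]_w(h,0)$.

The weight of a monomial in $R$ is the sum of the weights of the corresponding basis vectors.
Order the weights lexicographically, and let $\ini(\rho)$ be the sum of the terms of least weight in a nonzero $\rho\in R$.
If $I$ is coarsely homogeneous, then the $\ini(\rho)$ with $\rho\in I$ span a finely homogeneous ideal $\ini(I)$.
It has the same coarse Hilbert series as $I$, so that
\begin{equation}
\label{eq:initial}
[I]=[\ini(I)]=[\ini(I)]_w(h,0).
\end{equation}

Now let $\Phi\colon V_1\times\cdots\times V_m\to U$ be a multilinear map to a finite-dimensional space.
We also regard $\Phi$ as a linear map on $V_1\otimes\cdots\otimes V_m$.
Let $I(\Phi)\subseteq R$ be the ideal generated by the coordinates of $\Phi$, and define the homogeneous ideal
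\[
J(\Phi)=\big(\,[I] : I(\Phi)\subseteq I\subsetneq R,\ I \text{ coarsely homogeneous}\,\big)\subseteq\ZZ[h].
\]
We say that $\Phi$ is \emph{compatible} with $w$ if $I(\Phi)$ is finely homogeneous.
In that case we define $J_w(\Phi)\subseteq\ZZ[h,t]$ in the same way, using $[I]_w$ for finely homogeneous $I$.
By~(M2), prime ideals suffice in both definitions.

\begin{lma}
\label{lma:miss}
Assume that the ground field is algebraically closed and that the multilinear map $\Phi$ is not surjective.
Then $(h_1+\cdots+h_m)^{\dim U-1}\in J(\Phi)$.
\end{lma}
\begin{proof}
Set $N=\dim U$.
Choose a basis of $U$ whose last vector is not a value of $\Phi$, and let $\Phi_1,\ldots,\Phi_N$ be the coordinates of $\Phi$.
No nonzero multiple of that vector is a value, so $\Phi_N$ vanishes wherever $\Phi_1,\ldots,\Phi_{N-1}$ do.
Let $J_j$ be the ideal generated by the $[\fp]$ for coarsely homogeneous primes $\fp$ containing $\Phi_1,\ldots,\Phi_j$.
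Then $1=[0]\in J_0$, and $J_{N-1}=J(\Phi)$ by the Nullstellensatz.

It remains to show that $(h_1+\cdots+h_m)J_{j-1}\subseteq J_j$.
Let $\fp$ contain $\Phi_1,\ldots,\Phi_{j-1}$.
If $\Phi_j\in\fp$, then $[\fp]\in J_j$.
Otherwise $\Phi_j$ is a nonzerodivisor on $R/\fp$ of degree $h_1+\cdots+h_m$, and comparing Hilbert series gives
\[
(h_1+\cdots+h_m)[\fp]=[\fp+(\Phi_j)]\in J_j. \qedhere
\]
\end{proof}

\begin{lma}
\label{lma:degenerate}
The following statements hold.
\begin{enumerate}
\item
Let $\Phi$ be compatible with $w$, and let $\Phi'$ be its restriction to nonzero subspaces of the $V_i$ spanned by basis vectors.
Then $J_w(\Phi)\subseteq J_w(\Phi')$.
\item
Assume that, in some bases, the coefficients of $\Phi$ lie in a valuation ring $\cO$ of the ground field.
Let $\Phi'$ be the reduction of $\Phi$ to the residue field.
Then $J(\Phi)\subseteq J(\Phi')$.
\item
Fix a weighting, and let $\Phi'$ be a multilinear map on $V_1\times\cdots\times V_m$ each of whose nonzero coordinates is $\ini(\rho)$ for some coordinate $\rho$ of $\Phi$.
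Then $J(\Phi)\subseteq J(\Phi')$.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
It suffices to remove one basis vector, with dual variable $\xi$.
Let $\fp\supseteq I(\Phi)$ be a finely homogeneous prime.
Its image $I'$ in $R/(\xi)$ contains $I(\Phi')$.
Comparing Hilbert series gives $[\fp]_w=\deg(\xi)[I']_w$ if $\xi\in\fp$, and $[\fp]_w=[I']_w$ otherwise.

(2)
Let $R_\cO\subseteq R$ consist of the polynomials with coefficients in $\cO$, and let $I\supseteq I(\Phi)$ be coarsely homogeneous.
Each homogeneous component of $R_\cO/(I\cap R_\cO)$ is finitely generated and torsion-free over $\cO$, hence free.
Thus the reduction of $I\cap R_\cO$ has the same Hilbert series as $I$, and it contains $I(\Phi')$.

(3)
If $I\supseteq I(\Phi)$, then $\ini(I)\supseteq I(\Phi')$.
Now use \eqref{eq:initial}.
\end{proof}

\begin{lma}
\label{lma:weights}
Let $\Phi$ be compatible with $w$.
\begin{enumerate}
\item
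For every homogeneous $P\in J(\Phi)$ there is a homogeneous $\widetilde P\in J_w(\Phi)$ of the same degree such that $\widetilde P(h,0)=P$.
\item
If $v_i\in V_i$ are basis vectors with $\Phi(v_1,\ldots,v_m)\neq 0$, then every $\widetilde P\in J_w(\Phi)$ satisfies $\widetilde P(w(v_1),\ldots,w(v_m),t)=0$ in $\ZZ[t]$.
\end{enumerate}
\end{lma}
\begin{proof}
By compatibility, $I\supseteq I(\Phi)$ implies $\ini(I)\supseteq I(\Phi)$.
Hence (1) follows from~\eqref{eq:initial}.

For (2), Lemma~\ref{lma:degenerate}(1) allows us to assume that $V_i$ is spanned by $v_i$.
Then $R$ has variables $\xi_1,\ldots,\xi_m$, and $I(\Phi)=(\xi_1\cdots\xi_m)$.
A homogeneous prime containing $I(\Phi)$ is generated by a nonempty set of variables.
By (M3), its multidegree is divisible by $h_i-w(v_i)$ for some $i$.
\end{proof}

The next lemma replaces weights by nilpotent operators.
It is modelled on the description of cohomology rings by zeros of vector fields due to Akyildiz and Carrell \cite{AC87}; see also \cite{BC04}.

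\begin{lma}
\label{prp:nilop}\label{lma:nilop}
Let $\Phi$ be compatible with a weighting in a single variable $t$.
Let $e_i$ be an endomorphism of $V_i$ that raises weights by $t$, acting on the $i$-th factor of $V_1\otimes\cdots\otimes V_m$.
Assume that $\ker\Phi$ is invariant under $e=e_1+\cdots+e_m$.
Then every homogeneous $P\in J(\Phi)$ of degree $j$ satisfies
\[
j!\;\Phi\circ P(e_1,\ldots,e_m)=0.
\]
\end{lma}
\begin{proof}
Let $\cN$ be the space of operators $Q$ on $V_1\otimes\cdots\otimes V_m$ with $\Phi\circ Q=0$.
It is invariant under the derivation $\partial Q=[Q,e]$.
Let $w_i$ be the operator on the $i$-th factor that multiplies each basis vector $v$ by the integer $w(v)/t$.
Choose $\widetilde P$ as in Lemma~\ref{lma:weights}(1).
By part~(2) of that lemma, the diagonal operator $\widetilde P(w_1,\ldots,w_m,1)$ belongs to $\cN$.

We have $\partial w_i=e_i$ and $\partial e_i=0$.
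Hence $\partial^j$ sends $w_{i_1}\cdots w_{i_j}$ to $j!\,e_{i_1}\cdots e_{i_j}$ and annihilates shorter products.
Thus $j!\,P(e_1,\ldots,e_m)=\partial^j\widetilde P(w_1,\ldots,w_m,1)\in\cN$.
\end{proof}

\begin{exa}
\label{exa:SL2}
Let $\Phi$ be a nonzero equivariant multilinear map between representations of $\mathrm{SL}_2(\CC)$, with $U$ irreducible.
Then $\Phi$ is surjective.
Indeed, otherwise Lemmas~\ref{lma:miss} and~\ref{lma:nilop} would show that the $(\dim U-1)$-th power of the raising operator vanishes on $U$, although this operator has a single Jordan block.

The proof of Theorem~\ref{thmA} follows this pattern.
For $p\geq 3$, no derivation of $M_p(\CC)$ acts on $\slMath_p(\CC)$ as a single Jordan block, but a substitute for such an operator appears after reduction modulo $p$.
\end{exa}

\section{Reduction modulo \texorpdfstring{$p$}{p}}
\label{sec:reduction}

Here we turn a multilinear polynomial into an operation on functions on $\FF_p^2$, and we determine how this operation affects degrees; see Proposition~\ref{prp:leading}.
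The clock-and-shift matrices that we use were applied to the conjecture in \cite{DK16} and \cite{Vit26b}.

\medskip

Throughout this section, $p$ is an odd prime, $F$ is an algebraically closed field of characteristic zero, and $K\subseteq F$ is unramified at $p$.
We fix a multilinear polynomial $f$ of degree $m$ over $K$ that is noncentral on $M_p(F)$.

Let $\zeta\in F$ be a primitive $p$-th root of unity, and set $\pi=\zeta-1$.
Since $\pi$ is a root of an Eisenstein polynomial over $K$, the extension $K(\zeta)/K$ is totally ramified of degree $p-1$, with uniformizer $\pi$.
For $j\in\FF_p^\times$, the $K$-automorphism $\theta_j\colon\zeta\mapsto\zeta^j$ preserves the valuation and acts trivially on the residue field, and $\theta_j(\pi)/\pi$ has residue $j$.
Extend the valuation to $F$.
Let $\cO$ be its valuation ring, and let $L$ be the residue field, which is algebraically closed of characteristic $p$.

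Index rows and columns by $0,\ldots,p-1$, read modulo $p$, and set $s=\sum_a e_{a+1,a}$ and $z=\sum_a\zeta^ae_{aa}$.
Then $zs=\zeta sz$.
Let $\Gamma=\FF_p^2$, and define
\[
E_{(k,l)}=\zeta^{kl/2}s^kz^l,\qquad \langle (k,l),(k',l')\rangle=lk'-kl',
\]
with exponents computed in $\FF_p$.
The matrices $E_g$, for $g\in\Gamma$, form a basis of $M_p(F)$, and $E_gE_{g'}=\zeta^{\langle g,g'\rangle/2}E_{g+g'}$.
For $\bg=(g_1,\ldots,g_m)\in\Gamma^m$ we therefore have
\begin{equation}
\label{eq:c}
f(E_{g_1},\ldots,E_{g_m})=c(\bg)E_{g_1+\cdots+g_m},\qquad
c(\bg)=\sum_{\sigma}\lambda_\sigma\zeta^{\frac12\sum_{i<j}\langle g_{\sigma(i)},g_{\sigma(j)}\rangle}.
\end{equation}

Consider the tuples $\bg$ with nonzero sum.
As $f$ is noncentral, $c(\bg)$ is nonzero for one of them.
Let $\nu$ be the largest integer such that $\pi^{-\nu}c(\bg)\in\cO$ for all of them, and let $\bar c(\bg)\in L$ be the residue of $\pi^{-\nu}c(\bg)$.
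For $M\in\GL_2(\FF_p)$, formula \eqref{eq:c} gives $c(M\bg)=\theta_{\det M}(c(\bg))$, and hence
\begin{equation}
\label{eq:Galois}
\bar c(M\bg)=(\det M)^\nu\,\bar c(\bg).
\end{equation}
This is the only use we make of the assumption on $K$.

Let $\Lambda=\bigoplus_g\cO E_g$, which is the $\cO$-algebra generated by $s$ and $z$.
We identify the vector space $\Lambda\otimes_\cO L$ with the space $A$ of functions $\Gamma\to L$, by sending $E_g$ to the indicator function $\delta_g$.
Set $U=A/L\delta_0$, the space of functions on $\Gamma\setminus\{0\}$.
Taking $\pi^{-\nu}f$ modulo scalar matrices and then reducing, we obtain a linear map
\[
\varphi\colon A^{\otimes m}\to U,\qquad
\varphi(u_1\otimes\cdots\otimes u_m)(g)=\sum_{g_1+\cdots+g_m=g}\bar c(\bg)\,u_1(g_1)\cdots u_m(g_m).
\]
By \eqref{eq:Galois}, the range of this linear map contains $\delta_g$ for every $g\neq 0$, so it is all of $U$.

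Let $x$ and $y$ be the coordinate functions on $\Gamma$.
Products in $A$ will be pointwise, so that $A=L[x,y]/(x^p-x,y^p-y)$.
For $k\in\FF_p$, set $\iota_k(x)=1-(x-k)^{p-1}$.
The space $A_k=\iota_k(x)A$ consists of the functions supported on the line $x=k$, and we identify it with the polynomials in $y$ of degree less than $p$.
For $\gamma\in\Gamma$ and $\alpha\in L$, define operators on $A$ by
\begin{gather*}
(D_\gamma u)(g)=\langle\gamma,g\rangle\,u(g-\gamma),\qquad
(\tau u)(x,y)=u(x-1,y),\\
T_\alpha(x^ay^b)=x^a(y+\alpha x)^b\qquad(0\le a,b<p).
\end{gather*}
Thus $T_\alpha$ translates the polynomials in $A_k$ by $k\alpha$.
The $D_\gamma$ are the inner derivations of a Lie algebra of the kind studied by Block \cite{Blo58}.
The operators $D_\gamma$ and $T_\alpha$, as well as multiplication by $x$ and by $y$, descend to $U$.
Given an operator $D$ on $A$, we write $\widehat D$ for the sum of its $m$ copies acting on the factors of $A^{\otimes m}$.

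\begin{lma}
\label{lma:symmetries}
The map $\varphi$ has the following properties.
\begin{enumerate}
\item
We have $\varphi\circ\widehat D=D\circ\varphi$ whenever $D$ is a linear combination of $x$, $y$ and the~$D_\gamma$.
This includes $D=y\tau^j$ for every $j\in\FF_p$.
\item
For $M\in\GL_2(\FF_p)$, we have
\[
\varphi(u_1\otimes\cdots\otimes u_m)\circ M=(\det M)^\nu\,\varphi\big((u_1\circ M)\otimes\cdots\otimes(u_m\circ M)\big).
\]
\item
We have $\varphi\circ T_\alpha^{\otimes m}=T_\alpha\circ\varphi$ for every $\alpha\in L$.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
For $x$ and $y$, this holds because these functions are additive.
The derivation $\pi^{-1}[E_\gamma,\,\cdot\,]$ of $M_p(F)$ sends $E_g$ to $\pi^{-1}(\zeta^{\langle\gamma,g\rangle/2}-\zeta^{-\langle\gamma,g\rangle/2})E_{\gamma+g}$.
Hence it preserves $\Lambda$ and reduces to $D_\gamma$, and the claim for $D_\gamma$ follows from the Leibniz rule.
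Finally, $D_{(j,0)}=-jy\tau^j$.

(2)
This restates \eqref{eq:Galois}.

(3)
Multiplication by $z$ in $\Lambda$ reduces to the operator $(Zu)(x,y)=u(x,y-1)$.
By Newton's interpolation formula, translation by $\alpha$ on each $A_k$ is given by
\[
\bar\eta(Z)=\sum_{j<p}\binom{\alpha}{j}(Z^{p-1}-1)^j.
\]
Lift $\bar\eta$ to a polynomial $\eta$ over $\cO$.
Since $\zeta$ has residue $1$, so do $\det\eta(z)$ and its $p$-th roots.
Dividing $\eta$ by one of these roots, we may assume that $\det\eta(z)=1$.
Then $s'=s\eta(z)$ satisfies $(s')^p=1$ and $zs'=\zeta s'z$.
So there is an $F$-algebra automorphism of $M_p(F)$ that fixes $z$ and sends $s$ to $s'$.
It commutes with $f$ and maps $\Lambda$ into itself.
Since $s$ and $z$ commute after reduction, it induces $\bar\eta(Z)^k$ on $A_k$.
Hence it reduces to~$T_\alpha$.
\end{proof}

Write $x_i$ and $y_i$ for $x$ and $y$ in the $i$-th factor of $A^{\otimes m}$.
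By a \emph{monomial} in $A^{\otimes m}$ we mean an element $\prod_i x_i^{a_i}y_i^{b_i}$ with $0\le a_i,b_i<p$.
Its \emph{bidegree} is the pair formed by its $x$-degree $\sum_ia_i$ and its $y$-degree $\sum_ib_i$.
The following is a version of the fact that highest weights are dominant.

\begin{lma}
\label{lma:dominant}
Let $\mu$ be a nonzero linear functional on $A^{\otimes m}$ that is invariant under all $T_\alpha^{\otimes m}$.
Let $b$ be the least $y$-degree of a monomial on which $\mu$ is nonzero.
Then $\mu$ is nonzero on a monomial of bidegree $(a,b)$ with $a\le b$.
\end{lma}
\begin{proof}
Choose a monomial $q$ of bidegree $(a,b)$ with $\mu(q)\neq0$ and $a$ minimal.
Set $B=L[x_1,y_1,\ldots,x_m,y_m]/(x_i^p,y_i^p:1\le i\le m)$.
Let $\mu_0$ be the functional on $B$ that agrees with $\mu$ on monomials of bidegree $(a,b)$ and vanishes on all others.

We claim that $\mu_0$ is invariant under the substitutions $y_i\mapsto y_i+\alpha x_i$.
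Only monomials of bidegree $(a-j,b+j)$ with $j\ge1$ need to be checked.
Perform the substitution in such a monomial, working in the polynomial ring, and let $\rho$ be the coefficient of $\alpha^j$.
Since $L$ is infinite, $\mu$ annihilates the image of $\rho$ in $A^{\otimes m}$.
A term of $\rho$ divisible by some $x_i^p$ is zero in $B$.
In $A^{\otimes m}$ it has $y$-degree $b$ and $x$-degree less than $a$, so it is annihilated by $\mu$.
Hence $\mu_0(\rho)=\mu(\rho)=0$, which proves the claim.

Since $L$ has characteristic $p$, for any $v,v'\in L^2$ the substitution $(x_i,y_i)\mapsto x_iv+y_iv'$ defines an endomorphism of $B$.
Let $\Theta(v,v')$ be the value of $\mu_0$ on the image of $q$.
The polynomial $\Theta$ is homogeneous of degree $a$ in $v$ and of degree $b$ in $v'$.
The claim gives $\Theta(v+v',v')=\Theta(v,v')$.
Taking $v'=(\beta_1,\beta_2)$ and $v=(0,-\beta_2)$, we get
\[
\beta_1^a\,\Theta\big((1,0),v'\big)=(-\beta_2)^a\,\Theta\big((0,1),v'\big).
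\]
So $\beta_2^a$ divides the form $\Theta((1,0),v')$ of degree $b$.
This form takes the value $\mu(q)\neq0$ at $v'=(0,1)$, and therefore $a\le b$.
\end{proof}

Since $\delta_0=(1-x^{p-1})(1-y^{p-1})$, each of the following sets is a basis of $U$:
\[
\cE_0=\{x^ay^b:0\le a,b<p\}\setminus\{x^{p-1}y^{p-1}\},\qquad
\cE_1=\{x^ay^b:0\le a,b<p\}\setminus\{1\}.
\]

\begin{prp}
\label{prp:leading}
There are $\varepsilon\in\{0,1\}$ and an integer $d$ with the following properties.
\begin{enumerate}
\item
If $q$ is a monomial of bidegree $(a,b)$, then $\varphi(q)$ is a linear combination of elements $x^{a'}y^{b'}\in\cE_\varepsilon$ with $a'\le a-d$ and $b'\le b-d$.
\item
There is a monomial $q_0$ of bidegree $(d+\varepsilon,d)$ such that $\varphi(q_0)$ is a nonzero multiple of $x^\varepsilon$.
\end{enumerate}
\end{prp}
\begin{proof}
The restriction of $u\in U$ to the line $x=k$ is uniquely a combination of $1,y,\ldots,y^{p-1}$ if $k\neq0$, and of $1,y,\ldots,y^{p-2}$ if $k=0$.
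Let $\chi(u)$ be the constant term on the line $x=0$, and call all the other coefficients \emph{ordinary}.
On the punctured line $x=0$ we have $1=y^{p-1}$.
We count $\chi$ as the coefficient of $y^0$ when $\varepsilon=0$, and as the coefficient of $y^{p-1}$ when $\varepsilon=1$.
With this convention, the elements of $\cE_\varepsilon$ of $y$-degree at most $b'$ span exactly the functions that have degree at most $b'$ on every line $x=k$.

Let $d_0$ be the least $y$-degree of a monomial $q$ with $\chi(\varphi(q))\neq0$.
Let $d_1$ be the least value of $b-b'$ such that, for some monomial $q$ of $y$-degree $b$, an ordinary coefficient of $y^{b'}$ in $\varphi(q)$ is nonzero.
Both numbers exist because the range of $\varphi$ is $U$.
Lemma~\ref{lma:symmetries}(2), applied to diagonal matrices, shows that $\varphi$ shifts both degrees by $\nu$ modulo $p-1$.
In particular,
\[
d_0\equiv d_1\equiv-\nu\pmod{p-1}.
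\]
Hence either $d_0\le d_1$ or $d_0\ge d_1+p-1$.
In the first case set $\varepsilon=0$ and $d=d_0$, and in the second case set $\varepsilon=1$ and $d=d_1$.
In both cases the bound $b'\le b-d$ in~(1) follows from the definitions.
Interchanging $x$ and $y$ permutes $\cE_\varepsilon$ and, by Lemma~\ref{lma:symmetries}(2), commutes with $\varphi$ up to sign.
This gives the bound $a'\le a-d$.
It remains to prove (2).

\smallskip

Case~1: $\varepsilon=0$.
The functional $\chi$ is invariant under $T_\alpha$, since $T_\alpha$ fixes $A_0$ pointwise.
By Lemmas~\ref{lma:symmetries}(3) and~\ref{lma:dominant}, there is a monomial $q_0$ of bidegree $(a,d)$ with $a\le d$ and $\chi(\varphi(q_0))\neq0$.
By (1), we have $a=d$, and $\varphi(q_0)$ is a constant.

\smallskip

Case~2: $\varepsilon=1$.
Write $\int u=\sum_{g\in\Gamma}u(g)$.
For $0\le a,b\le p$, the sum $\int x^ay^b$ is $1$ if $a=b=p-1$, and is zero otherwise.
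Thus $\chi'(u)=\int xu$ is the coefficient of $x^{p-2}y^{p-1}$ in $u\in U$.
On $A_k$ it is $-k$ times the coefficient of $y^{p-1}$, so it is invariant under $T_\alpha$.

We first show that $\chi'\circ\varphi$ is nonzero in $y$-degree $d+p-1$.
Choose a monomial $q$, of $y$-degree $b$ say, and a line $x=k$ on which $\varphi(q)$ has a nonzero ordinary coefficient of $y^{b-d}$.
Set $v=\iota_k(\widehat x)q$.
Then $v$ has $y$-degree at most $b$.
By Lemma~\ref{lma:symmetries}(1) and statement~(1), the function $\varphi(v)$ is supported on the line $x=k$ and has degree exactly $b-d$ there.
If $k=0$, then $b-d\le p-2$, and we replace $v$, $b$, $k$ by $\widehat{y\tau}\,v$, $b+1$, $1$.
So we may assume that $k\neq0$.
Applying $\widehat y$ to $v$ a total of $p-1-(b-d)$ times, we get an element of $y$-degree at most $d+p-1$ on which $\chi'\circ\varphi$ is nonzero.
By (1), this functional vanishes in all smaller $y$-degrees.

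Lemma~\ref{lma:dominant} now gives a monomial $q_1$ of bidegree $(a,d+p-1)$ with $\chi'(\varphi(q_1))\neq0$ and $a-d\le p-1$.
We have $a-d\ge p-2$ by (1), and $a-d\equiv a+\nu\equiv p-2$ modulo $p-1$.
Since $p$ is odd, it follows that $a=d+p-2$.

Finally, consider $S=\sum_{\gamma\in\Gamma}D_\gamma$.
We have
\[
(Su)(g)=\sum_{g'\in\Gamma}\langle g,g'\rangle u(g'),\qquad\text{that is,}\qquad Su=y\int xu-x\int yu.
\]
So $S$ sends $x^{p-2}y^{p-1}$ to $y$, sends $x^{p-1}y^{p-2}$ to $-x$, and annihilates the other monomials.
Hence $\widehat Sq_1$ is a combination of monomials of bidegree $(d,d+1)$, and $\varphi(\widehat Sq_1)=S\varphi(q_1)\neq0$.
Thus $\varphi$ is nonzero on some monomial of bidegree $(d,d+1)$.
By (1), its value there is a multiple of $y$.
Interchanging $x$ and $y$ gives $q_0$.
\end{proof}

\section{Matrices of prime size}
\label{sec:prime}

We now prove Theorem~\ref{thmA}.
A missing value leads to a polynomial relation of degree $p^2-2$ between certain operators (Lemmas~\ref{lma:relation} and~\ref{lma:twist}), and Proposition~\ref{prp:leading} rules this relation out.

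\medskip

We keep the notation of Section~\ref{sec:reduction}, and we fix $\varepsilon$, $d$ and $q_0$ as in Proposition~\ref{prp:leading}.
Filter $A$ by $y$-degree, and filter $U$ by $y$-degree in the basis $\cE_\varepsilon$.
The associated graded spaces are
\[
A'=L[x,y]/(x^p-x,\,y^p),\qquad
U'=\begin{cases}
A'/L(1-x^{p-1})y^{p-1}, & \text{if }\varepsilon=0,\\
xA'+yA', & \text{if }\varepsilon=1.
\end{cases}
\]
The monomials again form a basis of $(A')^{\otimes m}$, and $\cE_\varepsilon$ is a basis of $U'$.
Define
\[
\psi\colon (A')^{\otimes m}\to U'
\]
by sending a monomial $q$ of $y$-degree $b$ to the part of $\varphi(q)$ of $y$-degree $b-d$.
Then $\psi(q_0)$ is a nonzero multiple of $x^\varepsilon$, and
\begin{equation}
\label{eq:deep}
\psi\text{ vanishes on all monomials of $y$-degree at least } d+p.
\end{equation}

The operators $x$ and $y\tau^j$ on $A$ raise the $y$-degree by at most $0$ and $1$, respectively.
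They annihilate $\delta_0$, and their values vanish at $0\in\Gamma$ and so lie in the span of $\cE_1$.
Hence, for either value of $\varepsilon$, they satisfy the same degree bounds on $U$, and they induce operators on $A'$ and $U'$ given by the same formulas.
Taking leading terms in Lemma~\ref{lma:symmetries}(1), we obtain
\begin{equation}
\label{eq:intertwine}
\psi\circ\widehat D=D\circ\psi\qquad\text{for all } D\in\operatorname{span}\big(\{x\}\cup\{y\tau^j:j\in\FF_p\}\big).
\end{equation}

Let $W\subseteq (A')^{\otimes m}$ be the span of the monomials of $y$-degree at least $d$.
Let
\[
\Phi\colon M_p(F)^m\to M_p(F)/F1
\]
be the multilinear map induced by $f$.

\begin{lma}
\label{lma:relation}
Assume that $\Phi$ is not surjective.
Then there is $P\in\FF_p[h_1,\ldots,h_m]$ of the form
\[
P=(h_1+\cdots+h_m)^{p^2-2}+(\text{terms of lower degree})
\]
such that $\psi\circ P(x_1+y_1,\ldots,x_m+y_m)$ vanishes on $W$.
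\end{lma}
\begin{proof}
For $0\le a,b<p$, give $e_{ab}$ the weight $(a-b)t$.
Then $\Phi$ is compatible with this weighting $w$.
By Lemmas~\ref{lma:miss} and~\ref{lma:weights}(1), there is a homogeneous $\widetilde P\in J_w(\Phi)$ with $\widetilde P(h,0)=(h_1+\cdots+h_m)^{p^2-2}$.
Let $P$ be the reduction of $\widetilde P(h,1)$ modulo $p$.

For $k\in\FF_p$, let $C_k$ be the span of the $e_{ab}$ with $a-b\equiv k$.
Fix $\bk=(k_1,\ldots,k_m)\in\FF_p^m$, and let $\Phi_\bk$ be the restriction of $\Phi$ to $C_{k_1}\times\cdots\times C_{k_m}$.
Then $\widetilde P\in J_w(\Phi_\bk)$ by Lemma~\ref{lma:degenerate}(1).
In the polynomial ring of this product, every variable of the $i$-th factor has degree congruent to $h_i-k_it$ modulo $p$.
Consequently, each finely homogeneous proper ideal $I$ satisfies
\[
[I]_w(h,t)\equiv[I](h_1-k_1t,\ldots,h_m-k_mt)\pmod p.
\]
Indeed, neither side changes when $I$ is replaced by its initial ideal for a monomial order, and for monomial ideals the congruence follows from (M2) and (M3).
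Setting $t=1$ and replacing $h$ by $\bk+h$, we see that $P(\bk+h)$ lies in the image of $J(\Phi_\bk)$ in~$\FF_p[h]$.

Set $A'_k=\iota_k(x)A'$.
Let $\varphi_\bk$ and $\psi_\bk$ be the restrictions of $\varphi$ and $\psi$ to $\bigotimes_iA_{k_i}$ and $\bigotimes_iA'_{k_i}$.
The matrices $E_{(k,l)}$, for $l\in\FF_p$, form a basis of $C_k$, and in these bases $\varphi_\bk$ is the reduction of $\pi^{-\nu}\Phi_\bk$.
Next, identify $A_k$ with $A'_k$ through the basis vectors $\iota_k(x)y^b$, and give these the weights $bt$.
The coordinate of $\varphi_\bk$ at $x^{a'}y^{b'}\in\cE_\varepsilon$ has only terms of weight at least $(b'+d)t$, and its part of weight $(b'+d)t$ is the corresponding coordinate of $\psi_\bk$.
Parts (2) and (3) of Lemma~\ref{lma:degenerate} thus give
\[
J(\Phi_\bk)\subseteq J(\varphi_\bk)\subseteq J(\psi_\bk).
\]

Let $P_j$ be the homogeneous part of $P(\bk+h)$ of degree $j$.
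It is the reduction of a homogeneous element of $J(\psi_\bk)$.
The map $\psi_\bk$ is compatible with the weights $bt$, and its kernel is invariant under $\widehat y$ by \eqref{eq:intertwine}.
For $j<p$, Lemma~\ref{lma:nilop} therefore shows that $\psi_\bk\circ P_j(y_1,\ldots,y_m)=0$.
For $j\ge p$, the map $\psi\circ P_j(y_1,\ldots,y_m)$ vanishes on $W$ by~\eqref{eq:deep}.
Since $x_i$ acts on $\bigotimes_iA'_{k_i}$ as the scalar $k_i$, we conclude that $\psi\circ P(x_1+y_1,\ldots,x_m+y_m)$ vanishes on $W\cap\bigotimes_iA'_{k_i}$.
As $\bk$ varies, these subspaces span $W$.
\end{proof}

The operator that takes the place of the raising operator in Example~\ref{exa:SL2} is
\[
H=x+y\sum_{j\in\FF_p}\tau^j,
\]
acting on $A'$.
The function $\sum_j(x-j)^a$ is zero for $0\le a<p-1$, and it is $-1$ for $a=p-1$.
Hence
\begin{equation}
\label{eq:H}
H(x^ay^b)=\begin{cases}
x^{a+1}y^b, & \text{if } a<p-1,\\
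xy^b-y^{b+1}, & \text{if } a=p-1.
\end{cases}
\end{equation}
We write $H_i$ for $H$ acting on the $i$-th factor, and we use the same notation for the operator $G$ in the next proof.

\begin{lma}
\label{lma:twist}
Let $P\in\FF_p[h_1,\ldots,h_m]$.
If $\psi\circ P(x_1+y_1,\ldots,x_m+y_m)$ vanishes on $W$, then so does $\psi\circ P(H_1,\ldots,H_m)$.
\end{lma}
\begin{proof}
Set $G=y\sum_{j\neq0}\tau^j$ and $\Xi=y\sum_{j\neq0}j^{-1}\tau^j$.
Then $H=x+y+G$.
From $[x,\tau^j]=j\tau^j$ we get
\[
[x+y,\Xi]=G\qquad\text{and}\qquad[G,\Xi]=0.
\]
Let $\cN$ be the space of operators $Q$ on $(A')^{\otimes m}$ such that $\psi\circ Q$ vanishes on $W$.
Since $\widehat\Xi W\subseteq W$, it follows from \eqref{eq:intertwine} that $[\cN,\widehat\Xi]\subseteq\cN$.

With an indeterminate $\alpha$, write
\[
P(x_1+y_1+\alpha G_1,\ldots,x_m+y_m+\alpha G_m)=\sum_j\alpha^jQ_j.
\]
The arguments of $P$ commute, because they act on different factors.
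The derivations $\partial/\partial\alpha$ and $[\,\cdot\,,\widehat\Xi]$ agree on each argument, and so $(j+1)Q_{j+1}=[Q_j,\widehat\Xi]$.
By assumption $Q_0\in\cN$, and hence $Q_j\in\cN$ for $j<p$.
For $j\ge p$, the operator $Q_j$ raises the $y$-degree by at least $p$, so $Q_j\in\cN$ by \eqref{eq:deep}.
Now set $\alpha=1$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $p$ be a prime, let $F$ be an algebraically closed field of characteristic zero, and let $f$ be a multilinear polynomial over a subfield of $F$ that is unramified at~$p$.
If $f$ is noncentral on $M_p(F)$, then
\[
f(M_p(F))+F1=M_p(F).
\]
If moreover $f$ is traceless on $M_p(F)$, then $f(M_p(F))=\slMath_p(F)$.
\end{thm}
\begin{proof}
The second assertion follows from the first by taking traces.
For $p=2$, the image of $f$ is $\slMath_2(F)$ or $M_2(F)$ by \cite{KBMR12}.
So let $p$ be odd, and suppose that $\Phi$ is not surjective.
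Let $P$ be as in Lemma~\ref{lma:relation}.
Since $q_0\in W$, Lemma~\ref{lma:twist} gives
\begin{equation}
\label{eq:zero}
\psi\big(P(H_1,\ldots,H_m)q_0\big)=0.
\end{equation}

Define the \emph{level} of a monomial of bidegree $(a,b)$ to be $a+pb$.
The basis $\cE_\varepsilon$ has exactly one element of each level $\varepsilon,\varepsilon+1,\ldots,\varepsilon+p^2-2$.
Let $u$ be the last of these.
We compute the coefficient of $u$ on the left side of \eqref{eq:zero}.

The monomial $q_0$ has level $(p+1)d+\varepsilon$.
Each $H_i$ raises levels by at most one, by~\eqref{eq:H}.
The map $\psi$ lowers levels by at least $(p+1)d$, by Proposition~\ref{prp:leading}(1).
Hence the terms of $P$ of degree less than $p^2-2$ do not contribute to the coefficient of $u$.
By \eqref{eq:intertwine}, the leading form of $P$ contributes through
\[
\psi\big(\widehat H^{\,p^2-2}q_0\big)=H^{p^2-2}\psi(q_0),
\]
which is a nonzero multiple of $H^{p^2-2}x^\varepsilon$.
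By \eqref{eq:H}, for $j<p^2-1$ the operator $H$ sends the monomial of level $j$ in $A'$ to the monomial of level $j+1$, up to a sign and terms of lower level.
So the coefficient of $u$ in $H^{p^2-2}x^\varepsilon$ is $\pm1$.
This contradicts~\eqref{eq:zero}.
\end{proof}

The possible images of Lie polynomials on $\slMath_n$ are the subject of \cite[Question~1]{KBMR17}.
\v{S}penko \cite{Spe13} treated degrees at most four.

\begin{cor}
\label{cor:Lie}
Let $p$ be a prime, and let $f$ be a multilinear Lie polynomial with rational coefficients.
Then the image of $f$ on $\slMath_p(\CC)$ is $\{0\}$ or $\slMath_p(\CC)$.
\end{cor}
\begin{proof}
This is clear in degree one.
In higher degree, $f$ is traceless, and its value is unchanged when scalars are added to the arguments.
So it has the same image on $\slMath_p(\CC)$ as on $M_p(\CC)$.
If this image is nonzero, then $f$ is noncentral and Theorem~\ref{thm:main} applies.
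\end{proof}

\begin{exa}
Let $1\le r<p$, and let $f=\sum_\sigma\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(2r)}$ be the standard polynomial of degree $2r$.
It is traceless because a cycle of length $2r$ is odd.
Its value at $e_{00},e_{01},e_{11},e_{12},\ldots,e_{r-1,r}$ is $e_{0r}$.
Hence $f(M_p(\CC))=\slMath_p(\CC)$.
For $r\ge p$ the image is $\{0\}$, by the Amitsur-Levitzki theorem.
\end{exa}

\begin{rmk}
For $p=3$, Corollary~\ref{cor:Lie} holds with arbitrary complex coefficients.
To see this, extend the $3$-adic valuation to $\CC$.
In Section~\ref{sec:reduction}, replace $\pi^\nu$ by a coefficient $c(\bg)$ of least valuation among the tuples with nonzero sum.
Reversing all words multiplies a Lie polynomial of degree $m$ by $(-1)^{m-1}$.
Since $\FF_3^\times=\{\pm1\}$, formula \eqref{eq:c} shows that \eqref{eq:Galois} holds with exponent $m-1$, and the rest of the proof is unchanged.
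\end{rmk}

\begin{qst}
In Theorem~\ref{thm:main}, is $f(M_p(F))=M_p(F)$ when $f$ is not traceless?
Does the theorem hold for arbitrary coefficients in $F$, and for composite sizes?
\end{qst}

\section{Matrices of arbitrary size}
\label{sec:nilpotent}

We close by showing that every noncentral multilinear polynomial attains all nilpotent matrices (Theorem~\ref{thm:nilpotent}), and we deduce a factorization theorem (Corollary~\ref{cor:products}).
Only Section~\ref{sec:criterion} is needed for this.

\medskip

Index rows and columns by $\ZZ/n\ZZ$, and let $C_k\subseteq M_n(F)$ be the $n$-dimensional span of the $e_{ab}$ with $a-b=k$.
Then $C_kC_l\subseteq C_{k+l}$.
Kanel-Belov, Malev and Rowen \cite{KBMR16b} used cyclic shifts of a tuple of matrix units to show that a noncentral multilinear polynomial attains an invertible element of $C_1$.
We use the same tuples.

\begin{thm}
\label{thm:nilpotent}
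Let $F$ be an algebraically closed field, let $n\ge2$, and let $f$ be a multilinear polynomial over $F$ that is noncentral on $M_n(F)$.
Then $C_k\subseteq f(M_n(F))$ for every $k\neq0$.
In particular, every nilpotent matrix is a value of $f$.
\end{thm}
\begin{proof}
A nonscalar matrix is similar to one whose $(k,0)$-entry is nonzero.
By multilinearity, there are matrix units such that $f(e_{a_1b_1},\ldots,e_{a_mb_m})$ has nonzero $(k,0)$-entry.
The product of these matrix units in some order is $e_{k0}$.
With variables $t_a$, for $a\in\ZZ/n\ZZ$, we therefore have
\[
\sum_i(t_{a_i}-t_{b_i})=t_k-t_0,
\]
and $f$ restricts to a multilinear map $\Phi\colon C_{a_1-b_1}\times\cdots\times C_{a_m-b_m}\to C_k$.
This map is compatible with the weighting $w(e_{ab})=t_a-t_b$.
Conjugating by the cyclic shift shows that
\begin{equation}
\label{eq:shifts}
\Phi(e_{a_1+j,\,b_1+j},\ldots,e_{a_m+j,\,b_m+j})\neq0\qquad\text{for all } j\in\ZZ/n\ZZ.
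\end{equation}

Suppose that $\Phi$ is not surjective.
By Lemmas~\ref{lma:miss} and~\ref{lma:weights}(1), there is a homogeneous $\widetilde P\in J_w(\Phi)$ with $\widetilde P(h,0)=(h_1+\cdots+h_m)^{n-1}$.
Its coefficients are integers, so we can evaluate it at complex numbers whatever the characteristic of $F$.
Let $\omega\in\CC$ be a primitive $n$-th root of unity.
Substituting
\[
t_a=\omega^a,\qquad h_i=(\omega^{a_i}-\omega^{b_i})Y
\]
in $\widetilde P$ gives a polynomial in $Y$ of degree $n-1$, with leading coefficient $(\omega^k-1)^{n-1}\neq0$.
By \eqref{eq:shifts} and Lemma~\ref{lma:weights}(2), it vanishes at the $n$ points $Y=\omega^j$.
This is impossible, so $\Phi$ is surjective.

The last assertion holds because the lower triangular Jordan form of a nilpotent matrix lies in $C_1$.
\end{proof}

We need two factorization theorems of Sourour, both valid over any field.
First, if $a\in M_n(F)$ is invertible and nonscalar, and if $\beta_j,\gamma_j\in F$ satisfy $\prod_{j=1}^n\beta_j\gamma_j=\det a$, then $a=bc$ for some $b$ with eigenvalues $\beta_1,\ldots,\beta_n$ and some $c$ with eigenvalues $\gamma_1,\ldots,\gamma_n$; see \cite{Sou86}.
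Second, every singular matrix, other than a nonzero nilpotent $2$-by-$2$ matrix, is a product of two nilpotent matrices; see \cite{Sou92}.

\begin{cor}
\label{cor:products}
Let $n\ge2$, and let $F$ be an algebraically closed field whose characteristic does not divide $n$.
Let $f_1$ and $f_2$ be multilinear polynomials that are noncentral on $M_n(F)$.
Then every $a\in M_n(F)$ can be written as $a=bc$ with $b\in f_1(M_n(F))$ and $c\in f_2(M_n(F))$.
\end{cor}
\begin{proof}
Let $s\in C_1$ be the cyclic shift.
By Theorem~\ref{thm:nilpotent}, both images contain all nilpotent matrices and all multiples of $s$ and of $s^{-1}$.
For $\lambda\neq0$, the eigenvalues of $\lambda s$ are distinct, so both images contain every matrix with these eigenvalues.

If $a=\lambda1$, then $a=(\lambda s)s^{-1}$.
If $a$ is invertible and nonscalar, choose $\lambda$ with $\det(\lambda s)\det(s)=\det a$, and apply the first theorem of Sourour to the eigenvalues of $\lambda s$ and $s$.
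If $a$ is singular, apply the second one.
In the exceptional case, $n=2$ and $a$ is similar to $e_{01}=\operatorname{diag}(1,-1)\,e_{01}$, where the first factor has the eigenvalues of $s$.
\end{proof}

When $f_1$ and $f_2$ have no variable in common, the corollary confirms the L'vov-Kaplansky conjecture for $f_1f_2$ over these fields.
Such products are also studied in \cite[Section~4]{LS26}.

\end{document}
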